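\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[dvipsnames]{xcolor}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Q}{\mathbf{Q}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\setlist[enumerate]{label=\textup{(\alph*)},nosep}

\begin{document}
\title{\bf\Large Induced Minors and Product Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph class has product structure if each of its members is a subgraph of the strong product of a path and a graph of bounded treewidth. This is known to hold for bounded degree graphs that exclude a minor, and for bounded degree string graphs on a fixed surface. We prove a common generalisation: for every graph $H$, graphs of bounded degree that exclude $H$ as an induced minor have product structure. In particular, they have bounded queue-number and bounded layered treewidth. Along the way, we show that these graphs have balanced separators formed by the closed neighbourhoods of boundedly many shortest paths. The proof does not use the graph minor structure theorem.
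\end{abstract}

\section{Introduction}

Product structure theory reduces questions about complicated graph classes to questions about graphs of bounded treewidth. A class has \defn{product structure} if there is a constant $c$ such that each graph in the class is isomorphic to a subgraph of $J\boxtimes P$ for some graph $J$ of treewidth at most $c$ and some path $P$.\footnote{The \defn{strong product} $J\boxtimes P$ has vertex set $V(J)\times V(P)$. Distinct vertices are adjacent if they are equal or adjacent in each coordinate.} Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood \cite{DJMMUW} proved that planar graphs have product structure, and deduced that they have bounded queue-number. Dujmovi\'c, Esperet, Morin, Walczak and Wood \cite{DEMWW} established product structure for bounded degree graphs that exclude any fixed minor. Their proof relies on the graph minor structure theorem.

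No such structure theorem is available for induced minors, even in bounded degree. Two cases are understood. A bounded degree graph has bounded treewidth if it excludes a planar induced minor (Korhonen \cite{Kor}), and bounded pathwidth if it excludes a complete binary tree as an induced minor (Hickingbotham \cite{Hic23}). Excluding a non-planar induced minor is a much weaker condition. For example, grids with all their diagonals exclude an induced minor, yet they contain every graph as a minor. In general, bounded degree graphs excluding an induced minor are known to have strongly sublinear separators \cite{KL,DRSW} and bounded asymptotic dimension \cite{Hic25,HIMW}. The closest result to ours is that they have a layering in which any $\ell$ consecutive layers induce a graph of treewidth bounded in terms of $\ell$ \cite{Hic25}. Product structure has been proved in special cases, such as minor-free graphs \cite{DEMWW} and string graphs on a fixed surface (Karol \cite{Kar}). We settle the general case.

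\begin{thm}\label{Main}
There is a function $f$ such that every graph with maximum degree at most $\Delta$ that excludes some $t$-vertex graph as an induced minor is isomorphic to a subgraph of $J\boxtimes P$, where $J$ has treewidth at most $f(t,\Delta)$ and $P$ is a path.
\end{thm}

Neither hypothesis can be dropped, as shown by cubic expanders and by planar grids with an added dominant vertex. By \cite{DJMMUW}, Theorem~\ref{Main} implies that these graphs have bounded queue-number and bounded layered treewidth. To our knowledge, both consequences are new.

The main step is an analogue of the fact that planar graphs are separated by a few paths of a \textsc{bfs}-tree.

\begin{thm}\label{MainBramble}
There is a function $f$ with the following property. Let $G$ be a connected graph with maximum degree at most $\Delta$ that excludes some $t$-vertex graph as an induced minor, and fix a \textsc{bfs}-tree of $G$. Then every bramble in $G$ is hit by the closed neighbourhood of $f(t,\Delta)$ paths of the tree that start at its root.
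\end{thm}

Our starting point is the sparsification method, introduced by Korhonen \cite{Kor} for treewidth and adapted by Hickingbotham \cite{Hic23} to pathwidth. One contracts far-apart balls, keeps a subcubic subgraph that retains the property of interest, undoes the contractions, and repeats. We apply this method to havens in place of a width parameter. It lets us delete arbitrarily many distant paths attached to a connected set, while losing only a constant in the order of a haven.

We then compare two ways to hit brambles. Let $K$ be the number of paths from the root needed in the worst case, and let $M$ be the corresponding number for pairwise distant vertical paths. We show that $K=\Omega(M)$ and $M=\Omega(K^2)$, so both numbers are bounded.

\section{Preliminaries}

All graphs are finite, and our basic terminology follows \cite{Die}. We identify paths and components with their vertex sets. For a vertex set $X$, let \defn{$N_r[X]$} be the set of vertices at distance at most $r$ from $X$, and let $N[X]:=N_1[X]$. For a family $\R$ of sets, $N_r[\R]$ means $N_r[\bigcup\R]$. Two sets \defn{touch} if they intersect or are joined by an edge, and are \defn{anticomplete} otherwise. A \defn{bramble} is a non-empty family of pairwise touching connected sets. A set \defn{hits} a family if it meets every member.

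Let $\A$ be a family of sets, called \defn{atoms}. An \defn{$(\A,k)$-haven} $\beta$ in a graph $\Gamma$ assigns a component $\beta(S)$ of $\Gamma-S$ to each set $S$ covered by at most $k$ atoms, such that $\beta(S')\subseteq\beta(S)$ whenever $S\subseteq S'$. Elements of $S$ outside $\Gamma$ are ignored. If the atoms are the singletons, then $\beta$ is a \defn{haven of order $k$}. A bramble that is hit by no $k$ atoms defines an $(\A,k)$-haven, by choosing the component that contains the members disjoint from $S$.

A haven $\beta'$ in an induced subgraph of $\Gamma$ \defn{refines} $\beta$ if $\beta'(S)\subseteq\beta(S)$ whenever both are defined. Each such $\beta'$ refines a unique haven in $\Gamma$ with the same domain, called its \defn{extension} to $\Gamma$. A set $C$ \defn{supports} a haven of order $k$ if that haven is refined by a haven of order $k$ in $\Gamma[C]$.

A \defn{$g$-grid} is a minor model of the grid graph on $\{-g,\dots,g\}^2$. Its \defn{rows} and \defn{columns} are the corresponding unions of branch sets. Row $0$ is the \defn{middle row}. The rows of positive and of negative index form the \defn{upper half} and the \defn{lower half}. A $g$-grid defines a haven of order $g-1$, by choosing the component that contains the rows and columns disjoint from $S$. Both halves support this haven. We say that a grid \defn{refines} $\sigma$ if its haven does.

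We use three known results. The first is the tangle version of the grid minor theorem. It applies to havens because a haven of order $3k$ defines a tangle of order $k$.

\begin{thm}[\cite{RST}]\label{Grid}
For every $g$ there exists $k$ such that every haven of order $k$ is refined by a $g$-grid.
\end{thm}

\begin{thm}[\cite{MSW}]\label{Rooted}
For all $k\leq g$, the following holds for all sufficiently large $p$. Let $M$ be a model of the $p\times p$ grid in a graph, and let $Z$ be a set of $k$ vertices that is joined to each row of $M$ by $k$ disjoint paths. Then there is a restriction $M'$ of $M$ to a $g\times g$ subgrid, and there are $k$ disjoint paths from $Z$ to distinct branch sets on one side of $M'$, each meeting $M'$ only in its last vertex.
\end{thm}

\begin{thm}[\cite{GKL,HNST}]\label{Menger}
For all $k$ and $\Delta$ there exists $k'$ such that every graph of maximum degree at most $\Delta$ with $k'$ disjoint $(X,Y)$-paths has $k$ pairwise anticomplete $(X,Y)$-paths.
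\end{thm}

We find induced minors through a notion of Korhonen and Lokshtanov \cite{KL}. A \defn{near-induced model} of a graph $J$ in $G$ maps the vertices of $J$ to vertices of $G$. It maps each edge of $J$ to a connected set containing the images of its ends, such that disjoint edges have anticomplete images.

\begin{lem}\label{Near}
Let $t\geq2$. If $G$ contains a near-induced model of a graph with a $K_{t^2}$-minor, then every $t$-vertex graph $H$ is an induced minor of $G$.
\end{lem}

\begin{proof}
Map each edge $xy$ of $K_{t^2}$ to the union of the images of the edges inside and between the branch sets of $x$ and $y$. This gives a near-induced model of $K_{t^2}$. Its subgraphs include the complete graph on $V(H)$ with every edge subdivided twice. For $v\in V(H)$, let $X_v$ be the union of the images of the edges of this subdivision incident to $v$. The sets $X_v$ are pairwise anticomplete. For each $uv\in E(H)$, take a shortest $(X_u,X_v)$-path in the image of the middle edge between $u$ and $v$, and add its interior to $X_u$. The result is an induced minor model of $H$.
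\end{proof}

\section{Results}

Throughout, $t\geq 2$, $\Delta\geq3$ and $n:=t^2$. The graph $G$ is connected, has maximum degree at most $\Delta$, and excludes some $t$-vertex graph as an induced minor. All constants may depend on $t$ and $\Delta$, but not on $G$.

\subsection{From Havens to Loose Grids}

A $g$-grid is \defn{subcubic} if there is a subgraph $F$, with all degrees $2$ or $3$, whose vertex set is partitioned by the branch sets, such that the branch sets are connected in $F$ and contracting them in $F$ gives exactly the grid graph. A $g$-grid is \defn{loose} if branch sets at distance at least $3$ in the grid graph are anticomplete. We first find subcubic grids and then sparsify to obtain loose ones.

\begin{lem}\label{Subcubic}
For every $g$ there exists $k$ such that the following hold for every haven $\sigma$ of order $k$ in any graph.
\begin{enumerate}
\item Some subcubic $g$-grid refines $\sigma$.
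\item If disjoint sets $C_1$ and $C_2$ support $\sigma$, then this grid can be chosen with its upper half in $C_1$ and its lower half in $C_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $(2g+1)$-grid contains a subcubic $g$-grid whose row $i$ lies in the old row $i$. Indeed, between rows $i$ and $i+1$, keep only the vertical edges in columns congruent to $i$ modulo $2$. The resulting graph has maximum degree $3$, and so does a minimal subgraph modelling it. Now merge consecutive pairs of columns, discard the surplus rows and columns, and repeatedly delete vertices of degree $1$. Any set of fewer than $g$ vertices misses an old row $i$ with $|i|\leq g$, so the new grid refines the haven of the old one. We may therefore ignore the word `subcubic', and (a) is Theorem~\ref{Grid}.

For (b), let $h:=(2g+1)^2$ and $m:=2h^2$. By Theorem~\ref{Grid}, there are very large grids $M_1$ in $C_1$ and $M_2$ in $C_2$ that refine $\sigma$. Add new vertices $z_1,\dots,z_m$, with $z_i$ adjacent to all of row $i$ of $M_2$. A set $X$ of fewer than $m$ vertices misses some $z_i$ and a column of each grid, and both columns lie in $\sigma(X)$. By Menger's theorem, Theorem~\ref{Rooted} applies to $M_1$ and these new vertices. We obtain an $m\times m$ subgrid $M_1'$ and disjoint paths $L_1,\dots,L_m$. Each $L_i$ starts in row $i$ of $M_2$ and meets $M_1'$ only in its last vertex, and these last vertices lie in distinct branch sets on one side of $M_1'$.

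Now take the union of $M_2$ and these paths. Split the paths into $h$ groups of size $2h$. For each group, add a new vertex adjacent to the last vertices of its paths. A set $X$ of fewer than $h$ vertices misses one new vertex. In the corresponding group there is an $i$ such that $X$ misses both $L_i$ and row $i$, and $X$ also misses a column of $M_2$. So Theorem~\ref{Rooted} gives an $h\times h$ subgrid $M_2'$, and $h$ disjoint paths between one side of $M_1'$ and one side of $M_2'$. These paths have their ends in distinct branch sets and are otherwise disjoint from both subgrids.

By the Erd\H{o}s--Szekeres theorem, $2g+1$ of the paths meet the two sides in the same order or in opposite orders. Absorb these paths into the side of $M_1'$ and use it as the middle row. This gives a $g$-grid with its upper half in $M_1'$ and its lower half in $M_2'$. Each upper row crosses at least $2g+1$ disjoint rows or columns of $M_1$, so the grid refines $\sigma$.
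\end{proof}

Call a vertex $v$ \defn{sparsifiable} if it has degree at most $2$, or it has degree $3$ and each of its neighbours of degree at least $3$ shares a neighbour with $v$. This is a slight relaxation of the definition in \cite{Kor,Hic23}, and it is preserved in induced subgraphs containing $v$. Let $\rho:=4(\Delta^4+1)$.

\begin{lem}\label{Sparsify}
For every $g$ there exists $k$ such that the following hold for every haven $\sigma$ of order $k$ in a graph $\Gamma$ of maximum degree at most $\Delta$.
\begin{enumerate}
\item Some loose $g$-grid refines $\sigma$.
\item If $C_1$ and $C_2$ support $\sigma$ and $N_\rho[C_1]\cap N_\rho[C_2]=\emptyset$, then there is a loose $g$-grid with its upper half in $N_\rho[C_1]$ and its lower half in $N_\rho[C_2]$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both parts together. For (a), ignore all references to $C_1$ and $C_2$. Let $q:=\Delta^4+1$. Greedily partition $V(\Gamma)$ into sets $I_1,\dots,I_q$, each with pairwise distances at least $5$. We construct induced subgraphs $\Gamma=\Gamma_0\supseteq\dots\supseteq\Gamma_q$ and a haven $\sigma_i$ in each $\Gamma_i$ such that:
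\begin{itemize}[nosep]
\item $\sigma_i$ refines $\sigma$, and its order tends to infinity with $k$;
\item $N_{4i}[C_j]\cap V(\Gamma_i)$ supports $\sigma_i$ for $j\in\{1,2\}$;
\item every vertex of $\Gamma_i$ in $I_1\cup\dots\cup I_i$ is sparsifiable in $\Gamma_i$.
\end{itemize}

Start with $\sigma_0:=\sigma$. Given $\Gamma_{i-1}$, contract its balls of radius $2$ centred in $I_i$. These balls are disjoint and have at most $\Delta^2+1$ vertices. So $\sigma_{i-1}$ defines a haven in the contracted graph, with its order divided by $\Delta^2+1$: map $X$ to the component containing the image of $\sigma_{i-1}(\bar X)$, where $\bar X$ is the preimage of $X$. The images of the two supporting sets are disjoint and support this haven. Apply Lemma~\ref{Subcubic} to obtain a large subcubic grid, with subgraph $F$.

Choose an edge of $\Gamma_{i-1}$ for each edge of $F$. In each ball used by $F$, keep a minimal connected set containing the ends of the chosen edges in that ball. There are at most three such ends. So the set induces a path, a subdivided claw, or a triangle with a possibly trivial path attached at each vertex. Let $\Gamma_i$ be induced by these sets and the uncontracted vertices of $F$. The centre of a ball and its neighbours have no neighbours outside the ball, so every surviving centre is sparsifiable.

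The grid lifts to a grid in $\Gamma_i$. Let $\sigma_i$ be its haven. The two halves lie in $N_{4i}[C_1]$ and $N_{4i}[C_2]$. For any $X$ in the domain of $\sigma_i$, some row of $F$ avoids the image of $X$, and the lift of this row lies in $\sigma_{i-1}(X)$. Hence $\sigma_i$ refines $\sigma_{i-1}$, which completes the construction.

Finally, apply Lemma~\ref{Subcubic} to $\sigma_q$, obtaining a $g$-grid with subgraph $F$. Suppose that $u,v\in V(F)$ are adjacent in $\Gamma_q$ but not in $F$. Then both have degree $3$ in $\Gamma_q$, and their other edges lie in $F$. Since $u$ is sparsifiable, $u$ and $v$ have a common neighbour, so they are at distance $2$ in $F$. Thus the grid is loose.
\end{proof}

\subsection{From Loose Grids to Induced Minors}

A grid with many long jumps has a large complete minor \cite{RS}. We need the following form of this fact.

\begin{lem}\label{Jumps}
There exist $s,d\geq 1$ such that adding any perfect matching on $\{(id,0):1\leq i\leq 2s\}$ to the grid graph on $\{0,\dots,(2s+1)d\}\times\{-d,\dots,d\}$ creates a $K_n$-minor.
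\end{lem}

\begin{proof}
Draw $K_n$ in the plane with $s\geq 1$ crossings. At each crossing, remove a short arc from one of the two edges. This leaves a plane graph with $s$ pairs of new leaves. Given the matching, redraw this plane graph polygonally inside $(0,2s+1)\times(-1,1)$, with the leaves at the points $(i,0)$ and paired according to the matching. For all large $d$, the grid of mesh $1/d$ contains a model of the plane graph in which the branch set of each leaf contains its point. The matching then completes a model of $K_n$. There are finitely many matchings, so one $d$ serves for all of them.
\end{proof}

An \defn{anchor} is a pair $(A,\R)$, where $A$ is a connected set in $G$ and $\R$ is a possibly empty family of connected sets, called \defn{pieces}. We require that the pieces are pairwise at distance at least $3$, and that each piece is at distance $3$, $4$ or $5$ from $A$.

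Consider an induced subgraph of $G-N[A]$ that contains, for each piece $P$, either no vertex of $N[P]$, or all of $P$ and at most three other vertices of $N[P]$. The graph $\Gamma$ obtained from it by contracting the pieces is called \defn{thin}. Thin graphs have maximum degree at most $\Delta$. A vertex of $\Gamma$ is \defn{$\lambda$-marked} if it arises from $N_\lambda[A]\cup N[\R]$.

\begin{lem}\label{Marked}
For every $\lambda$ there exists $g$ such that, for every anchor and every thin graph $\Gamma$, each loose $g$-grid in $\Gamma$ has a branch set in its middle row with no $\lambda$-marked vertex.
\end{lem}

\begin{proof}
Assume $\lambda\geq5$, and take $s$ and $d$ from Lemma~\ref{Jumps}. Let $b:=8+2(\lambda+1)(\Delta+1)$ and $\ell:=6(sb+1)$. Suppose the conclusion fails, and view the branch sets as subsets of $V(G)$. Below, `many' means a number that tends to infinity with $g$. We use twice that a digraph of bounded out-degree has an independent set of linear size.

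Choose many positions in the middle row, more than $(d+2)\ell$ from each other and from the boundary. For each such position $u$, choose a marked vertex $x_u$ in its branch set. If $x_u$ arises from $N[P]$ for a piece $P$, let $P_u:=P$. Otherwise let $P_u:=\{x_u\}$. Let $E_u$ be a shortest path in $G$ from $P_u$ to $A$, which has length at most $\lambda$. Call $P_u\cup E_u$ the \defn{tail} of $u$. It touches the branch set of $u$. Since $\Gamma$ is thin, it touches at most $b/2$ branch sets in total.

Draw an arc from $u$ to $u'$ if $P_u=P_{u'}$ or the tail of $u'$ touches $E_u$. In both cases $P_{u'}$ is within distance $\lambda+1$ of $E_u$. Each set occurs as $P_{u'}$ at most four times, so the out-degrees are bounded. Distinct pieces are anticomplete, so an independent set gives many pairwise anticomplete tails.

These tails have distinct ends in $A$. A rooted spanning tree of $G[A]$ contains many disjoint paths, each joining two ends: repeatedly remove a minimal rooted subtree containing two ends, which contains at most $\Delta+1$ ends. Put one end of each path in $X$ and the other in $Y$. By Theorem~\ref{Menger}, $G[A]$ has many pairwise anticomplete $(X,Y)$-paths. The union of such a path and its two tails is a \defn{jump}, and the two corresponding positions are its \defn{feet}. A \defn{fault} of a jump is a position whose branch set it touches. Since $A$ is anticomplete to the grid, each jump has at most $b$ faults, including its feet.

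Draw an arc from one jump to another if one of its paths $E_u$ touches the other jump, or if one of its faults is within grid distance $\ell$ of a foot of the other jump. The out-degrees are again bounded, so there is an independent set of $s$ jumps. These are pairwise anticomplete. Discard all other jumps.

Let $\Lambda$ be the subdivided grid formed by the rows and columns that have index divisible by $3$ and contain no fault. Consecutive rows or columns of $\Lambda$ are at most $\ell/2$ apart. So the feet lie inside $2s$ faces in one horizontal strip of $\Lambda$, with at least $d$ rows or columns separating these faces from each other and from the boundary. Obtain $J$ from $\Lambda$ by suppressing the subdivision vertices, contracting the boundary of each of these faces to a vertex, and adding an edge for each jump. By Lemma~\ref{Jumps}, $J$ has a $K_n$-minor.

Map each grid edge of $J$ to the union of the branch sets along it, and each added edge to its jump. If an edge has a contracted end, add to its image all branch sets of that closed face. The grid is loose, no fault lies on $\Lambda$, and no fault of one jump lies in a face belonging to another jump. So disjoint edges have anticomplete images. This near-induced model of $J$ contradicts Lemma~\ref{Near}.
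\end{proof}

\subsection{From Anchors to Refined Havens}

Given an anchor $(A,\R)$ and a set $W\subseteq V(G)\setminus N[A]$, let \defn{$G_W$} be obtained from $G[W\cup N[\R]]$ by contracting $N[P]$ to a vertex for each piece $P$. Every subcubic grid in $G_W$ lifts to a grid in a thin graph. To see this, for each contracted vertex that it uses, keep $P$ and the ends in $N[P]$ of the at most three incident edges. The natural map from this thin graph to $G_W$ preserves connected sets and is at most four-to-one.

\begin{lem}\label{Exist}
For all $\lambda$ and $w$ there exists $c$ such that, for every anchor $(A,\R)$ and every $W\subseteq V(G)\setminus N[A]$, each haven $\sigma$ of order $c$ in $G_W$ is refined by a haven of order $w$ in $G[W\setminus(N_\lambda[A]\cup N[\R])]$.
\end{lem}

\begin{proof}
By Lemma~\ref{Subcubic}(a), a large subcubic grid refines $\sigma$. Lift it to a thin graph $\Gamma$. By Lemma~\ref{Sparsify}(a), the haven of the lifted grid is refined by a large loose grid $M$. Divide $M$ into square blocks of side $2w+3$. Merging each block into one branch set gives another loose grid. So by Lemma~\ref{Marked}, some block has no $\lambda$-marked vertex. This block defines a haven of order $w$ in the required subgraph.

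Let $X$ be a set of at most $w$ vertices of $G_W$, and let $X'$ be its preimage in $\Gamma$, so $|X'|\leq4w$. We may run the argument above with $4w$ in place of $w$. Then a row of the block that avoids $X'$ meets a column of $M$ that avoids $X'$. It therefore lies in the same component of $\Gamma-X'$ as a row of the lifted grid. Mapping to $G_W$ shows that it lies in $\sigma(X)$.
\end{proof}

A \defn{step} from $A$ to $A'$ consists of an anchor $(A,\R)$ and a connected set $A'$ such that
\[A\cup\textstyle\bigcup\R\ \subseteq\ A'\ \subseteq\ N_5[A]\cup\bigcup\R.\]
Note that $N[A']\subseteq N_6[A]\cup N[\R]$. Lemma~\ref{Exist} moves a haven into a component that avoids $N[A']$. We now show that this component is unique.

\begin{lem}\label{Unique}
There exists $w$ with the following property. Consider a step from $A$ to $A'$ and a set $W\subseteq V(G)\setminus N[A]$. If havens $\sigma_1,\sigma_2$ of order $w$ in $G[W\setminus N[A']]$ have the same extension to $G_W$, then $\sigma_1(\emptyset)=\sigma_2(\emptyset)$.
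\end{lem}

\begin{proof}
Suppose not, and let $C_j:=\sigma_j(\emptyset)\setminus N_{\rho+1}[A']$. Apply Lemma~\ref{Exist} to the anchor $(A',\emptyset)$ and the set $\sigma_j(\emptyset)$. It shows that $\sigma_j$ is refined by a haven in $G[C_j]$ whose order tends to infinity with $w$. So $C_1$ and $C_2$ support a common haven of large order in $G_W$. By Lemma~\ref{Subcubic}(b), $G_W$ has a large subcubic grid with its halves in $C_1$ and $C_2$. Lift it to a thin graph $\Gamma$.

A path of length at most $\rho$ in $\Gamma$ that starts in $C_j$ cannot reach a vertex arising from $N[A']$, so it stays in $\sigma_j(\emptyset)$. By Lemma~\ref{Sparsify}(b), $\Gamma$ has a large loose grid with its upper half in $\sigma_1(\emptyset)$ and its lower half in $\sigma_2(\emptyset)$. These are different components of $G[W\setminus N[A']]$. Hence each column contains a vertex arising from $N[A']$, necessarily in the middle row. Such vertices are $6$-marked, which contradicts Lemma~\ref{Marked}.
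\end{proof}

Fix $w$ as in Lemma~\ref{Unique}. Fix $c\geq w$ as in Lemma~\ref{Exist}, for this $w$ and $\lambda=6$. The next lemma says that each step costs only $c$ atoms, however many pieces it has.

\begin{lem}\label{Chain}
Let $A_0\subseteq\dots\subseteq A_m$ be a sequence of $m$ steps. Let $\A$ be a family of atoms such that every vertex, and $N[P]$ for every piece $P$ of every step, is contained in an atom.
\begin{enumerate}
\item For $U\subseteq V(G)\setminus N[A_0]$, every $(\A,k+cm)$-haven in $G[U]$ is refined by an $(\A,k)$-haven in $G[U\setminus N[A_m]]$.
\item If two $(\A,cm)$-havens in $G-N[A_m]$ have the same extension to $G-N[A_0]$, then they have the same value at $\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
For a set $X$ of vertices of a graph $G_W$, let $\bar X$ be the corresponding subset of $V(G)$. It is covered by $|X|$ atoms.

(a) By induction, we may assume that $m=1$. Let $\beta$ be the given haven, and let $S$ be covered by $k$ atoms. Define a haven $\sigma_S$ of order $c$ in $G_{U\setminus S}$ by letting $\sigma_S(X)$ contain the image of $\beta(S\cup\bar X)$. Call a haven of order $w$ in $G[U\setminus(S\cup N[A_1])]$ \defn{$S$-central} if it refines $\sigma_S$.

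The rule defining $\sigma_S$ also defines a haven in $G_{\beta(S)}$. Applying Lemma~\ref{Exist} to it gives an $S$-central haven whose value at $\emptyset$ lies in $\beta(S)$. By Lemma~\ref{Unique}, all $S$-central havens have the same value at $\emptyset$. Call this value $\gamma(S)$, so $\gamma(S)\subseteq\beta(S)$. If $S\subseteq S'$, then $\sigma_{S'}$ refines $\sigma_S$. So the extension of an $S'$-central haven is $S$-central, and $\gamma(S')\subseteq\gamma(S)$. Thus $\gamma$ is the required haven.

(b) Let $\beta_1^i,\beta_2^i$ be the extensions of the two havens to $G-N[A_i]$. Suppose that $i\geq1$ and that they differ at a set $S$ covered by $c(m-i)$ atoms. Let $W:=V(G)\setminus(N[A_{i-1}]\cup S)$. The maps $X\mapsto\beta_j^i(S\cup X)$ are havens of order $w$ in $G[W\setminus N[A_i]]$ with different values at $\emptyset$. By Lemma~\ref{Unique}, applied to the $i$th step, their extensions to $G_W$ differ at some $X$ with $|X|\leq c$. Then $\beta_1^{i-1}$ and $\beta_2^{i-1}$ differ at $S\cup\bar X$. So a difference at $\emptyset$ for $i=m$ leads to a difference for $i=0$.
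\end{proof}

\subsection{From Brambles to Vertical Paths}

Fix a \textsc{bfs}-tree of $G$ with root $r$. The \defn{level} of a vertex is its distance from $r$. A \defn{root path} is a path of the tree that starts at $r$, and a \defn{vertical path} is a subpath of a root path. A family of vertical paths is \defn{spaced} if its members are pairwise at distance at least $3$.

Vertical paths give steps as follows. Let $A$ be connected, and let $Q$ be a vertical path that meets $N_5[A]$. Delete from $Q$ every vertex that lies in $N_2[A]$ or whose parent does. The remaining components are the \defn{$A$-pieces} of $Q$. Each is at distance $3$, $4$ or $5$ from $A$, and all deleted vertices lie in $N_3[A]$. At least two vertices are deleted between consecutive pieces, so the pieces are spaced. Thus the $A$-pieces of any spaced family of such paths form an anchor with $A$.

Let $B$ be a connected set containing $r$. A vertex set is \defn{$(B,m)$-small} if it is contained in $N[\R]\cup X$, where $|X|\leq m$ and $\R$ is a spaced family of at most $m$ vertical paths, each at distance at least $3$ from $B$. A bramble is \defn{$k$-robust} if it is not hit by the closed neighbourhood of any $k$ root paths. Let $a:=7\Delta+9$ and $c_1:=2c(a+1)$.

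\begin{lem}\label{SmallToRobust}
If some bramble $\B$ in $G-N[B]$ is hit by no $(B,c_1k)$-small set, then $G$ has a $k$-robust bramble.
\end{lem}

\begin{proof}
For a list $\Q=(Q_1,\dots,Q_{2k})$ of root paths, let $A_i:=B\cup Q_1\cup\dots\cup Q_i$. This is a sequence of steps, where step $i$ uses the $A_{i-1}$-pieces of $Q_i$. Let $\A_\Q$ consist of the singletons and the sets $N[P]$ for all these pieces $P$. Together, the pieces of all the steps are spaced and at distance at least $3$ from $B$. So $\B$ defines an $(\A_\Q,c_1k)$-haven in $G-N[B]$. By Lemma~\ref{Chain}(a), it is refined by an $(\A_\Q,2kca)$-haven $\beta_\Q$ in $G-N[A_{2k}]$. Let $C(\Q):=\beta_\Q(\emptyset)$. By Lemma~\ref{Chain}(b), this set depends neither on the choice of $\beta_\Q$ nor on where trivial paths $\{r\}$ are placed in the list.

Let $\Q'$ be obtained from $\Q$ by deleting the last vertex $v\neq r$ of one path. We claim that $C(\Q)\subseteq C(\Q')$. Each set $A_i$ changes by at most the vertex $v$. So after removing the vertices whose level is within $3$ of the level of $v$, a piece for $\Q'$ falls into at most two subpaths of pieces for $\Q$. Hence each atom of $\A_{\Q'}$ is covered by $2+7(\Delta+1)=a$ atoms of $\A_\Q$. It follows that $\beta_\Q$ is also an $(\A_{\Q'},2kc)$-haven, and it refines the haven defined by $\B$. Apply Lemma~\ref{Chain}(b), for the steps of $\Q'$, to $\beta_{\Q'}$ and the extension of $\beta_\Q$. This proves the claim.

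For a list $\mathbf P$ of $k$ root paths, define $C(\mathbf P)$ by padding with trivial paths. Given two such lists $\mathbf P$ and $\mathbf P'$, their concatenation $\Q$ can be reduced to either one by deleting one vertex at a time. So $C(\Q)\subseteq C(\mathbf P)\cap C(\mathbf P')$, and the sets $C(\mathbf P)$ form a bramble. It is $k$-robust because $C(\mathbf P)$ avoids the closed neighbourhood of $\mathbf P$.
\end{proof}

A \defn{scaffold} is a spaced family $\Z$ of vertical paths such that $N_2[\Z]$ is connected and contains $r$. For example, the trivial path $\{r\}$ forms a scaffold. Let $B_0:=N_2[\{r\}]$.

\begin{lem}\label{Scaffold}
If $\Z$ is a scaffold and $S$ is $(N_2[\Z],m)$-small, then there is a scaffold $\Z'\supseteq\Z$ such that $|\Z'\setminus\Z|\leq4m$ and $S\subseteq N_2[\Z']$.
\end{lem}

\begin{proof}
Let $\R$ and $X$ show that $S$ is small. Add $\R$ to $\Z$. Then add each vertex of $X$ as a trivial path, provided it is at distance at least $3$ from all paths so far. The resulting family $\Z'$ is spaced, and $N_2[\Z']$ contains $S$ and has at most $2m+1$ components.

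Suppose that some component avoids $r$. Among the vertices of its paths, choose $v$ of minimum level. This level is at least $3$. The ancestor $u$ at distance $3$ from $v$ is adjacent to the component but not in it, so $u\notin N_2[\Z']$. Follow the tree from $u$ towards $r$, stopping just before the first vertex of $N_2[\Z']$. By the choice of $v$, that vertex is in another component. Adding this path keeps $\Z'$ spaced and reduces the number of components. At most $2m$ such additions give a scaffold.
\end{proof}

The next lemma goes in the opposite direction to Lemma~\ref{SmallToRobust}, with a quadratic gain. Let $c_2:=15(c+1)$.

\begin{lem}\label{RobustToSmall}
If $h\geq1$ and $G$ has a $c_2h$-robust bramble, then some bramble in $G-N[B_0]$ is hit by no $(B_0,h^2)$-small set.
\end{lem}

\begin{proof}
Let $\A$ consist of the closed neighbourhoods of the root paths. Let $p:=5h$ and $e:=(c+1)p$. The given bramble defines an $(\A,3e)$-haven $\beta$ in $G$.

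Let $Y$ be $(B_0,h^2)$-small. By Lemma~\ref{Scaffold}, there is a scaffold $\Z$ with at most $5h^2$ members such that $B_0\cup Y\subseteq N_2[\Z]$. Joining members at distance at most $5$ gives a connected graph on $\Z$. Choose a maximal set of members at pairwise distance more than $2h$ in this graph. Their balls of radius $h$ are disjoint, so there are at most $p$ of them. Let $A_0$ be the union of one root path ending in each chosen member. Given $A_i$, let $A_{i+1}$ be the union of $N_5[A_i]$ and the members of $\Z$ that meet it. This is a step, using the $A_i$-pieces of those members. Moreover, $A_{2h+1}\supseteq\bigcup\Z$, and so $A_p\supseteq B_0\cup Y$. By Lemma~\ref{Chain}(a), the haven $S\mapsto\beta(S\cup N[A_0])$ is refined by an $(\A,2e)$-haven $\beta_Y$ in $G-N[A_p]$.

Let $Y'$ be another small set, with sequence $A_0',\dots,A_p'$. By Lemma~\ref{Chain}(a), the haven $S\mapsto\beta_Y(S\cup N[A_0'])$ is refined by an $(\A,e)$-haven $\gamma$ in $G-N[A_p]-N[A_p']$. Both $\gamma$ and $\beta_{Y'}$ refine $S\mapsto\beta(S\cup N[A_0'])$. By Lemma~\ref{Chain}(b), applied to $\beta_{Y'}$ and the extension of $\gamma$ to $G-N[A_p']$, we have $\gamma(\emptyset)\subseteq\beta_{Y'}(\emptyset)$. Also $\gamma(\emptyset)\subseteq\beta_Y(\emptyset)$. So the sets $\beta_Y(\emptyset)$ form a bramble in $G-N[B_0]$, and each small set $Y$ misses $\beta_Y(\emptyset)$.
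\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainBramble}]
Let $K$ be maximum such that $G$ has a $K$-robust bramble. It exists because the root paths cover $G$. Let $h:=\lfloor K/c_2\rfloor$. If $h\geq1$, then Lemmas~\ref{RobustToSmall} and~\ref{SmallToRobust} give a $\lfloor h^2/c_1\rfloor$-robust bramble. So $\lfloor h^2/c_1\rfloor\leq K<c_2(h+1)$, which bounds $K$ in terms of $t$ and $\Delta$. Every bramble is hit by the closed neighbourhood of $K+1$ root paths.
\end{proof}

Combining Theorem~\ref{MainBramble} with Lemmas~\ref{SmallToRobust} and~\ref{Scaffold}, for $B=N_2[\Z]$, gives the following.

\begin{lem}\label{Hit}
There exists $m_0$ such that, for every scaffold $\Z$ and every bramble in $G-N_3[\Z]$, there is a scaffold $\Z'\supseteq\Z$ with $|\Z'\setminus\Z|\leq m_0$ such that $N_2[\Z']$ hits the bramble.
\end{lem}

\subsection{From Vertical Paths to Products}

We now partition $G$ by repeatedly hitting the connected sets that are close to many earlier parts. Illingworth, Scott and Wood \cite{ISW} used this approach for minor-free graphs. The next lemma replaces their excluded minor.

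\begin{lem}\label{Biclique}
Let $p:=5\Delta^3n^4+2$. There are no pairwise anticomplete connected sets $F_1,\dots,F_p$, $L_1,\dots,L_p$ in $G$ such that every $F_i$ is at distance $4$ from every $L_j$.
\end{lem}

\begin{proof}
Suppose there are, and fix a path of length $4$, called a \defn{link}, from each $F_i$ to each $L_j$. Each link is within distance $3$ of at most $5\Delta^3$ of the $2p$ sets. Uniformly at random, assign distinct sets $F_i$ to the vertices of $K_n$ and distinct sets $L_j$ to its edges. Consider the links corresponding to incident vertex--edge pairs. The probability that one of them is within distance $3$ of an assigned set other than its two ends is at most $n^4\cdot5\Delta^3/(p-1)<1$. Fix an assignment for which this does not happen.

Map each edge of $K_n$ to the union of its own set, the sets of its two ends, and the two links between them. Every vertex of a link is within distance $2$ of one of its ends, so disjoint edges have anticomplete images. This contradicts Lemma~\ref{Near}.
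\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We may assume that $t\geq2$, that $\Delta\geq3$, and that $G$ is connected. With $p$ from Lemma~\ref{Biclique}, let
\[s:=4p,\qquad k:=m_0s^2+4,\qquad D:=\max\{2k,\,4p\,2^s\}.\]
A \defn{state} is a pair $(\Z,U)$, where $\Z$ is a scaffold, $U$ is a component of $G-N_3[\Z]$, and at most $D$ members of $\Z$ are at distance $4$ from $U$. Call these members \defn{active}.

We claim that for every state there is a scaffold $\Z'\supseteq\Z$ such that $|\Z'\setminus\Z|\leq k$, the set $N_3[\Z']$ meets $U$, and $(\Z',U')$ is a state for every component $U'$ of $G[U]-N_3[\Z']$.

Let $\F$ be the family of connected subsets of $U$ that are at distance $4$ from at least $D/2$ members of $\Z$. Suppose that $\F$ has $s$ pairwise anticomplete members. They have at least $2pD$ incidences with the at most $D$ active paths. So at least $D/4\geq p\,2^s$ active paths are each at distance $4$ from at least $p$ of them. By the pigeonhole principle, $p$ paths are at distance $4$ from the same $p$ members, contrary to Lemma~\ref{Biclique}. Thus $\nu(U)<s$, where $\nu(W)$ is the maximum number of pairwise anticomplete members of $\F$ inside $W$.

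First use Lemma~\ref{Scaffold} to add at most four paths so that the new scaffold $\Z'$ has $N_2[\Z']\cap U\neq\emptyset$. Now suppose that some component $W$ of $G[U]-N_3[\Z']$ has $\nu(W)>0$. The connected sets $W'\subseteq W$ with $\nu(W')=\nu(W)$ form a bramble. Extend $\Z'$ by Lemma~\ref{Hit} to hit this bramble. Each new component inside $W$ has a smaller value of $\nu$. Also, whenever a component splits, the values of $\nu$ on its new components sum to at most the old value. So the sum of $\nu^2$ over all components decreases. After fewer than $s^2$ extensions, no component contains a member of $\F$. Each component then has fewer than $D/2+k\leq D$ active paths, which proves the claim.

Build a partition of $V(G)$ as follows. The first part is $N_3[\{r\}]$. Each remaining component forms a state with the scaffold consisting of $\{r\}$. At a state $(\Z,U)$, apply the claim, create the part $U\cap N_3[\Z']$, and continue with the states $(\Z',U')$. This part lies in $N_3[\Z'\setminus\Z]$. A vertical path has at most one vertex of each level, so every part has at most $7k\Delta^3$ vertices of each level.

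Let $J_0$ be the quotient of $G$ by this partition. Consider a state $(\Z,U)$. A part outside $U$ with a neighbour in $U$ was created earlier on the same branch of the recursion. One of the paths added when it was created is at distance $4$ from $U$. So there are at most $D$ such parts. Give the state a bag consisting of these parts and its own part, and give the root of the recursion the bag consisting of the first part. These bags form a tree-decomposition of $J_0$ of width at most $D$.

Map each vertex to its part, its index among the vertices of that part and level, and its level. This shows that $G$ is isomorphic to a subgraph of $(J_0\boxtimes K_{7k\Delta^3})\boxtimes P$ for some path $P$. The first factor has treewidth less than $7k\Delta^3(D+1)$.
\end{proof}

\section{Conclusion}

Our bound in Theorem~\ref{Main} grows very quickly with $\Delta$, since Lemma~\ref{Sparsify} applies the grid minor theorem in each of its $\Delta^4+1$ rounds. For an excluded minor, the dependence on $\Delta$ can be confined to a complete graph factor of order $O(\Delta)$ \cite{DEMWW}. This suggests the following problem. Is every graph of maximum degree $\Delta$ that excludes $H$ as an induced minor a subgraph of $J\boxtimes P\boxtimes K_m$, where the treewidth of $J$ depends only on $H$ and $m$ is polynomial in $\Delta$? Our partition does not give this for any $m$, because the number of active paths at a state depends on $\Delta$.

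\end{document}
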